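\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{note}{Note}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\lin}{\operatorname{lin}}

\title{On f-vectors of Minkowski additions of polytopes with prescribed face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the maximum number of $k$-faces of a Minkowski sum of simplicial
$d$-polytopes with given f-vectors, for every $d$, every $k$ and any number
of summands. The solution has two parts. The first deals with a class of
polytopes we call \emph{well projected}. Every f-vector of a simplicial
polytope occurs in this class, and its members can be placed so that all sums
of their small faces are faces of the sum. The second part is an explicit
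\emph{upper bound} for the f-vector of a sum of arbitrary $d$-polytopes in
terms of their toric $h$-vectors, which these sums attain. The Upper Bound
Theorem of Adiprasito and Sanyal for full-dimensional summands is the case of
neighborly f-vectors. Another case gives tight bounds in terms of the numbers
of facets of simplicial summands.
\end{abstract}

\section{Introduction}

Minkowski sums describe the obstacles met by a translating robot as well as
the Newton polytope of a product of polynomials, and the cost of computing
with them is governed by their number of faces \cite{GS}. One would therefore
like to know how large the f-vector of a sum can be once the faces of the
summands have been counted. Fukuda and Weibel \cite{FW} raised this question.
They obtained tight bounds for two $3$-polytopes, and for faces of small
dimension in sums of few polytopes.

Much has been learned since. Fogel, Halperin and Weibel \cite{FHW} settled
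dimension three. Sanyal \cite{Sanyal} and Weibel \cite{Weibel} treated the
vertices of sums of many polytopes, and Karavelas and Tzanaki \cite{KT2} all
faces of sums of two. Finally, Adiprasito and Sanyal \cite{AS} found the
maximum number of $k$-faces of a sum of any number of polytopes with given
numbers of vertices; see \cite{KT} for a geometric proof and \cite{Adi} for
lower bounds. For $d\ge4$, these upper bounds retain nothing about a summand
except its number $n$ of vertices, and the extremal summands are neighborly.
Since a $d$-polytope with $n$ vertices can have anywhere from order $n$ to
order $n^{\lfloor d/2\rfloor}$ faces, the bounds can be far from the truth.
The goal of this paper is to find the maximum when the \emph{entire f-vector}
of each summand is prescribed.

Throughout, $d\ge2$ and $P_1,\dots,P_m$ are $d$-polytopes in $\RR^d$. We write
$[m]=\{1,\dots,m\}$, $P_V=\sum_{i\in V}P_i$ for $V\subseteq[m]$, and
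$\chi=1+(-1)^{d-1}$. Let $h(P_i;t)$ be the toric $h$-polynomial of $P_i$, whose
definition is recalled in Section~\ref{sec:weights}. If $P_i$ is simplicial,
this is the usual $h$-polynomial, and it carries the same information as the
f-vector. Define the power series
\[
a_i(t)=\frac1t\left(\frac{h(P_i;t)}{(1-t)^{d-1}}-1\right).
\]
For $V\subseteq[m]$ with $2\le|V|\le d-1$ and for $0\le j\le(d-1-|V|)/2$, let
$b_j(V)$ be the coefficient of $t^j$ in
\begin{equation}\label{eq:b}
(1-t)^{d-1}\Bigl(\,\prod_{i\in V}a_i(t)+(-1)^{|V|+d-1}\Bigr).
\end{equation}
Extend this to $0\le j\le d-1-|V|$ by the rule $b_j(V)=b_{d-1-|V|-j}(V)$.

Our first theorem holds for all polytopes, in any position.

\begin{thm}\label{thm:bound}
Let $P$ be the sum of $d$-polytopes $P_1,\dots,P_m$ in $\RR^d$. For
$0\le k\le d-1$,
\[
f_k(P)\le\sum_{i=1}^m f_k(P_i)-(m-1)\chi\,\delta_{k,0}
+\sum_{\substack{V\subseteq[m]\\ 2\le|V|\le d-1}}\ \sum_{j=0}^{d-1-|V|}
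\binom{d-1-j}{k-j}b_j(V).
\]
\end{thm}

The second theorem shows that for simplicial summands, whatever their
f-vectors, nothing better can be said.

\begin{thm}\label{thm:tight}
For any simplicial $d$-polytopes $Q_1,\dots,Q_m$, there are simplicial
$d$-polytopes $P_1,\dots,P_m$ with the same respective f-vectors whose sum
attains the bound of Theorem~\ref{thm:bound} for all $k$ simultaneously.
\end{thm}

The earlier extremal constructions \cite{FW,MPP,KT} place the vertices of each
summand on a moment curve. This is not possible for a general f-vector. We
isolate a property of the moment curve which suffices for our purpose, and we
show that it can be combined with every f-vector (Theorem~\ref{thm:exists}).

As corollaries, we recover the theorem of Adiprasito and Sanyal for
full-dimensional summands (Corollary~\ref{cor:vertices}), and we extend their
bound on mixed facets to prescribed f-vectors (Corollary~\ref{cor:mixed}). We
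also find the maximum when the summands are simplicial and their numbers of
\emph{facets} are bounded (Corollary~\ref{cor:facets}). This extends the
simplicial case of the problem studied in \cite{FHW} to all dimensions.

We do not characterize all f-vectors of sums. Nor do we claim that
Theorem~\ref{thm:bound} is tight for non-simplicial summands. In particular,
for $d\ge4$ it does not give the exact maximum for simple summands with given
numbers of facets.

Standard facts about polytopes will be used freely; they can be found in
\cite{Grunbaum,Ziegler}.

\section{Well Projected Polytopes}\label{sec:wp}

We identify a simplex with its set of vertices. A simplicial $d$-polytope in
$\RR^d$ is called \emph{well projected} if, for $1\le r\le d/2$, every face
$\sigma$ with $r$ vertices has the following two properties:
\begin{enumerate}
\item[(i)] $\sigma$ is the set of minimizers of a linear function
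$c_1x_1+\cdots+c_{2r}x_{2r}$ with $c_{2r}>0$;
\item[(ii)] the vertices of $\sigma$ remain affinely independent when
projected to the first $2r$ coordinates.
\end{enumerate}
A cyclic polytope on the curve $(z,z^2,\dots,z^d)$ is an example. We will use
the following stability principle three times.

\begin{lemma}\label{lem:open}
Let $Y\subseteq X$ be finite sets. Let $\ell_x$, $x\in X$, be affine functions
on a finite-dimensional space, depending continuously on a parameter. Call a
value of the parameter \emph{good} if the linear parts of the $\ell_x$,
$x\in Y$, are independent, and at some point $\ell_x=0$ for all $x\in Y$ and
$\ell_x>0$ for all $x\notin Y$. Then the good values form an open set.
\end{lemma}
\begin{proof}
Independence is an open condition, and the solution space of a system of
independent linear equations depends continuously on the system.
\end{proof}

\subsection{The f-vectors of well projected polytopes}

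We first extract a combinatorial property from the construction of Billera and
Lee.

\begin{lemma}\label{lem:BL}
For every simplicial $d$-polytope, there is one with the same f-vector whose
vertices $v_1,\dots,v_n$ can be numbered so that:
\begin{enumerate}
\item[$(*)$] if $0\le c\le d/2$ and $\tau$ is a face with $c$ vertices, none of
them among $v_1,\dots,v_{d-2c}$, then $\tau\cup\{v_1,\dots,v_{d-2c}\}$ is a
proper face.
\end{enumerate}
\end{lemma}
\begin{proof}
This is clear for a simplex, so let $n\ge d+2$. Call a $(d+1)$-subset of $[n]$
\emph{admissible} if it is a disjoint union of pairs $\{j,j+1\}$, together with
$\{1\}$ when $d$ is even. The admissible sets are the lower facets of a cyclic
$(d+1)$-polytope. Hence they triangulate the cyclic polytope $C$ with vertices
$(j,j^2,\dots,j^d)$, $j\in[n]$. Order them by comparing their sorted lists of
elements componentwise.

Billera and Lee \cite{BL} realize the given f-vector by a simplicial polytope
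whose boundary complex is the boundary of a $d$-ball $B$. The facets of $B$ are
admissible sets, and any admissible set below a facet of $B$ is again a facet
of $B$; see also \cite{Kalai}.

Let $\tau$ be as in $(*)$, and take a facet $F\supseteq\tau$ of $B$. Keep those
pairs of $F$ which meet $\tau$. There are $c'\le c$ of them. Replace the other
$d+1-2c'$ elements of $F$ by the smallest positive integers outside the kept
pairs. The resulting set is admissible, lies below $F$, and contains
$\tau\cup[d-2c]$. So $\tau\cup[d-2c]$ is a face of $B$. The polynomial
\[
\prod_{j\le d-2c}(z-j)\prod_{j\in\tau}(z-j)^2
\]
has degree $d$, is nonnegative on $[n]$, and vanishes on $\tau\cup[d-2c]$. This
face therefore lies in the boundary of $C$, and hence in the boundary of $B$.
\end{proof}

The next lemma turns $(*)$ into geometry. It uses a lexicographic perturbation,
an idea familiar from the sewing construction of Shemer \cite{Shemer}.

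\begin{lemma}\label{lem:proj}
A simplicial $d$-polytope $P$ satisfying $(*)$ is projectively equivalent to a
well projected polytope.
\end{lemma}
\begin{proof}
By $(*)$ with $c=0$, the vertices $v_1,\dots,v_d$ form a facet, so
$v_1,\dots,v_{d+1}$ are affinely independent. Fix $\varepsilon>0$. To a
polynomial $p(z)$ of degree at most $d$, associate the affine function
$\psi_p$ with
\[
\psi_p(v_i)=\varepsilon^{-i}p(i),\qquad i=1,\dots,d+1.
\]
The map $p\mapsto\psi_p$ is a linear isomorphism.

Let $\sigma$ be a face with $r$ vertices, $0\le r\le d/2$. We claim that for
all small $\varepsilon$:
\begin{enumerate}
\item[(a)] there is a polynomial $p$ of degree $2r$, with positive leading
coefficient, such that $\psi_p$ is zero on $\sigma$ and positive at all other
vertices;
\item[(b)] the functions $\psi_p$ with $\deg p\le2r$ take arbitrary values at
the vertices of $\sigma$.
\end{enumerate}
This proves the lemma. Choose $\varepsilon$ small enough for all $\sigma$. By
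(a) for $\sigma=\emptyset$, the function $\psi_1$ is positive on $P$. In the
new coordinates $x_e=\psi_{z^e}/\psi_1$, $e=1,\dots,d$, statements (a) and (b)
become (i) and (ii).

To prove the claim, let $b$ be the largest integer in $\{0,\dots,r\}$ such that
$\sigma$ has at least $b$ vertices among $v_1,\dots,v_{d-2r+2b}$. Put $c=r-b$
and $j=d-2c$. By maximality, $\sigma$ has exactly $b$ vertices among
$v_1,\dots,v_j$, and $v_{j+1}\notin\sigma$. Let $I$ be the set of indices of
these $b$ vertices, and let $\tau$ consist of the other $c$ vertices of
$\sigma$. By $(*)$, there is an affine function $\gamma$ which is zero on
$\tau\cup\{v_1,\dots,v_j\}$ and positive at all other vertices. In particular
$\gamma(v_{j+1})>0$.

Let $\omega(z)=\prod_{i=j+2}^{d+1}(i-z)$. It is monic of degree $2c$ and
positive at $1,\dots,j+1$. Let $L_{j+1},\dots,L_{d+1}$ be the Lagrange
polynomials, of degree $2c$, for the nodes $j+1,\dots,d+1$. For a polynomial
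$q$ of degree at most $2b$ and a vector $y=(y_{j+2},\dots,y_{d+1})$, set
\[
p=\varepsilon^{j+1}\Bigl(q\,\omega+\sum_{i=j+2}^{d+1}
\varepsilon^{i-j-1}y_iL_i\Bigr).
\]
Then $\deg p\le2r$, and
\[
\psi_p(v_i)=
\begin{cases}
\varepsilon^{j+1-i}\bigl(q(i)\omega(i)+O(\varepsilon)\bigr)&\text{if }i\le j,\\
q(j+1)\,\omega(j+1)&\text{if }i=j+1,\\
y_i&\text{if }j+2\le i\le d+1.
\end{cases}
\]
Let $\psi^0$ be the affine function with values
$0,\dots,0,q(j+1)\omega(j+1),y_{j+2},\dots,y_{d+1}$ at $v_1,\dots,v_{d+1}$.
Consider the following linear functions of $(q,y)$, which extend continuously
to $\varepsilon=0$:
\begin{itemize}
\item $\varepsilon^{i-j-1}\psi_p(v_i)$ for $i\le j$, with limit $q(i)\omega(i)$;
\item $\psi_p(v_i)$ for $j<i\le n$, with limit $\psi^0(v_i)$;
\item the coefficient of $z^{2r}$ in $\varepsilon^{-j-1}p$, whose limit is the
coefficient of $z^{2b}$ in $q$.
\end{itemize}
Take for $q$ a positive multiple of $\prod_{i\in I}(z-i)^2$. Choose this
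multiple and $y$ so that $\psi^0=\gamma$. Then the limits belonging to vertices
of $\sigma$ vanish, and all other limits are positive.

The limits belonging to vertices of $\sigma$ are also independent. Indeed, $q$
can be prescribed at the $b+1$ points of $I\cup\{j+1\}$. So, independently of
the values $q(i)$ for $i\in I$, the function $\psi^0$ can be any affine function
vanishing at $v_1,\dots,v_j$. Such a function can be prescribed on $\tau$,
because $\tau\cup\{v_1,\dots,v_j\}$ is a simplex. Lemma~\ref{lem:open} now
gives (a) and (b).
\end{proof}

The two lemmas together yield:

\begin{thm}\label{thm:exists}
The f-vector of any simplicial $d$-polytope is the f-vector of a well projected
polytope.
\end{thm}

\subsection{Sums of well projected polytopes}

Each nonempty face of $P_V$ has a unique \emph{decomposition}
$\sum_{i\in V}\sigma_i$, where the $\sigma_i$ are the sets of minimizers over
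the $P_i$ of a common linear function. We say that $P_1,\dots,P_m$ are in
\emph{general position} if
\[
\dim(\sigma_1+\cdots+\sigma_m)=\min\{d,\ \dim\sigma_1+\cdots+\dim\sigma_m\}
\]
for every choice of nonempty faces $\sigma_i$ of $P_i$. This can be achieved by
arbitrarily small rotations of the summands. In general position, every proper
face of $P_V$ is affinely isomorphic to the product of the faces in its
decomposition.

The following placement prescribes zeros of polynomials, in the spirit of
\cite{FW,MPP,KT}. It serves all subfamilies at once.

\begin{thm}\label{thm:place}
Well projected polytopes $P_1,\dots,P_m$ can be replaced by linear images in
general position with the following property. For every nonempty
$V\subseteq[m]$ and all nonempty faces $\sigma_i$ of $P_i$, $i\in V$, with
\[
|V|+2\sum_{i\in V}\dim\sigma_i\le d-1,
\]
the sum $\sum_{i\in V}\sigma_i$ is the decomposition of a face of $P_V$.
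\end{thm}
\begin{proof}
Identify the dual of $\RR^d$ with the space of polynomials $\varphi(z)$ of
degree at most $d-1$. For $i\in[m]$, put
\[
\Lambda_{i,1}(\varphi)=\varphi(m+i),\qquad
\Lambda_{i,e}(\varphi)=\varphi^{(e-2)}(i)\quad(2\le e\le d).
\]
By Hermite interpolation, $\Lambda_{i,1},\dots,\Lambda_{i,d}$ are independent.
So for $\eta>0$ we can define an invertible linear map $T_i$ by
\[
\varphi\cdot T_ix=\sum_{e=1}^d\eta^e\Lambda_{i,e}(\varphi)\,x_e.
\]

Fix $V$ and the faces $\sigma_i$. Let $\sigma_i$ have $r_i$ vertices, so that
$\sum_{i\in V}(2r_i-1)\le d-1$. The polynomial
\[
\varphi_0(z)=\prod_{i\in V}(m+i-z)(z-i)^{2r_i-2}
\]
has degree at most $d-1$. For $i\in V$, it satisfies
$\Lambda_{i,e}(\varphi_0)=0$ for $e<2r_i$ and
$\Lambda_{i,2r_i}(\varphi_0)>0$. Choose a function $\sum_ec_{i,e}x_e$ as in (i)
for $\sigma_i$, scaled so that $c_{i,2r_i}=\Lambda_{i,2r_i}(\varphi_0)$.

The functionals $\Lambda_{i,e}$ with $i\in V$ and $e<2r_i$ are independent,
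again by Hermite interpolation. Let $\varphi_{i,e}$ be polynomials dual to
them. For $y=(y_{i,e})$, set
$\varphi=\varphi_0+\sum\eta^{2r_i-e}y_{i,e}\varphi_{i,e}$. Then for $i\in V$,
\begin{equation}\label{eq:limit}
\eta^{-2r_i}\,\varphi\cdot T_ix=\sum_{e<2r_i}y_{i,e}x_e+c_{i,2r_i}x_{2r_i}
+O(\eta).
\end{equation}
Fix a vertex $w_i$ of each $\sigma_i$. Substitute $x=v-w_i$ in
\eqref{eq:limit}, for every vertex $v\ne w_i$ of $P_i$. This gives affine
functions of $y$ which extend continuously to $\eta=0$. At $\eta=0$ and
$y_{i,e}=c_{i,e}$, those with $v\in\sigma_i$ vanish and the others are
positive.

Since $c_{i,2r_i}\ne0$, the coordinate $x_{2r_i}$ is an affine function of the
preceding ones on $\sigma_i$. By (ii), the vertices of $\sigma_i$ are thus
affinely independent in the first $2r_i-1$ coordinates. So the vanishing
functions have independent linear parts at $\eta=0$.

By Lemma~\ref{lem:open}, for small $\eta$ there is a $\varphi$ minimized over
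$T_iP_i$ exactly on $T_i\sigma_i$, for each $i\in V$. Moreover, the vectors
$T_i(v-w_i)$, for $i\in V$ and $v\in\sigma_i\setminus\{w_i\}$, are linearly
independent. There are finitely many choices of $V$ and of the $\sigma_i$, so
one $\eta$ works for all. A last application of Lemma~\ref{lem:open}, with
$\varphi$ as the variable, shows that the conclusion survives small rotations
of the $T_iP_i$. We use these to reach general position.
\end{proof}

\section{Maximal face numbers}

We now prove the upper bound. We count the faces with weights, and we split the
count into one term for each subfamily of summands. Each term turns out to be a
symmetric polynomial, so it is enough to bound its first half. Up to
Section~\ref{sec:proofs}, the summands are in general position.

\subsection{Weighted face counts}\label{sec:weights}

We recall Stanley's toric polynomials \cite{Stanley}. Set $g(\emptyset;t)=1$
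and $\dim\emptyset=-1$. For a polytope $\sigma$ of dimension $a\ge0$, let
\[
h(\sigma;t)=\sum_{\rho\ne\sigma}g(\rho;t)\,(t-1)^{a-1-\dim\rho},
\]
where $\rho$ runs over the faces of $\sigma$, including $\emptyset$. Let
$g(\sigma;t)=\sum_rg_rt^r$ be the truncation of $(1-t)h(\sigma;t)$ to degrees at
most $a/2$. We need two known facts; see \cite{Braden} for an overview.
\begin{enumerate}
\item[(G1)] The polynomial $h(\sigma;t)$ is symmetric of degree $a$. The
polynomial $g(\sigma;t)$ has nonnegative coefficients and constant term $1$. It
equals $1$ for simplices, and it is multiplicative under joins
\cite{Stanley,Karu}.
\item[(G2)] For a polyhedral subdivision of an $N$-polytope, the polynomial
$\sum_\sigma g(\sigma;t)(t-1)^{N-\dim\sigma}$, summed over the cells not
contained in the boundary, has nonnegative coefficients. It is the
intersection cohomology Poincar\'e polynomial of the fan over the subdivision
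\cite{BBFK,Karu}.
\end{enumerate}

Put $u=t/(1-t)$, so that $1+u=1/(1-t)$. A star denotes the substitution
$t\mapsto1/t$. The \emph{weight} of an $a$-polytope $\sigma$ is
\[
\wt\sigma=\frac{t^a\,g(\sigma;1/t)}{(1-t)^a}=\sum_r g_r\,u^{a-r}(1+u)^r.
\]
Thus $\wt\sigma-u^a$ is a polynomial in $u$ of degree at most $a$ with
nonnegative coefficients, and it is zero for a simplex. As a power series in
$t$, the weight has nonnegative coefficients and no terms of degree below
$a/2$. The weight of a join is $\wt{\sigma*\tau}=u\wt\sigma\wt\tau$.

Replace $t$ by $1/t$ in the definition of $h$, and use the symmetry of $h$,
which also gives $(1-t)h=g-t^{a+1}g^*$. We obtain
\begin{align}
1+u\sum_{\emptyset\ne\rho\subsetneq\sigma}\wt\rho
&=\frac{h(\sigma;t)}{(1-t)^a},\label{eq:proper}\\
1+u\sum_{\emptyset\ne\rho\subseteq\sigma}\wt\rho
&=\frac{g(\sigma;t)}{(1-t)^{a+1}}=(-1)^a(1+u)\wt\sigma^*.\label{eq:all}
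\end{align}
The same substitution turns (G2) into the following statement.
\begin{enumerate}
\item[(G2$'$)] For a polyhedral subdivision of an $N$-polytope, the polynomial
$(1-t)^N\sum_\sigma\wt\sigma$, summed over the interior cells, has nonnegative
coefficients.
\end{enumerate}

For nonempty $S\subseteq[m]$, define
\[
F_S=\sum_{G}\ \prod_{i\in S}\wt{\sigma_i},
\]
where $G=\sum_{i\in S}\sigma_i$ runs over the nonempty proper faces of $P_S$.
Set $F_\emptyset=\chi$ and write $F_i$ for $F_{\{i\}}$. For simplicial summands,
$F_S=\sum_{k<d}f_k(P_S)u^k$. By \eqref{eq:proper},
\begin{equation}\label{eq:Fi}
F_i=1+a_i(t).
\end{equation}
This series has nonnegative coefficients, and its constant term is
$f_0(P_i)\ge d+1$. Finally, put
\[
M_V=\sum_{U\subseteq V}(-1)^{|V|-|U|}F_U,\qquad
H_V(t)=(1-t)^{d-1}M_V=\sum_jH_{V,j}\,t^j.
\]
Then $F_S=\sum_{V\subseteq S}M_V$. Each $M_V$ is a polynomial in $u$ of degree at
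most $d-1$. Hence $H_V$ is a polynomial in $t$, and
$M_V=\sum_jH_{V,j}u^j(1+u)^{d-1-j}$.

\subsection{Symmetry}

The next lemma is a weighted form of the Dehn--Sommerville relations for
Minkowski sums \cite{AS,KT}. Its last assertion corresponds to Weibel's
reduction to fewer than $d$ summands \cite{Weibel}.

\begin{lemma}\label{lem:DS}
For every $V\subseteq[m]$ we have $H_V(t)=t^{d-1-|V|}H_V(1/t)$. In particular,
$H_V=0$ if $|V|\ge d$.
\end{lemma}
\begin{proof}
Let $S\ne\emptyset$. By Euler's relation, the sum of $(-1)^{d-1-\dim G}$ over
the proper faces $G$ of $P_S$ containing a given nonempty proper face is $1$.
Each $G=\sum\sigma_i$ is a product, so \eqref{eq:all} gives
\[
F_S=\sum_G(-1)^{d-1-\dim G}\prod_{i\in S}
\frac{(-1)^{\dim\sigma_i}(1+u)\wt{\sigma_i}^*-1}{u}.
\]
Expand the product as a sum over the set $U\subseteq S$ of factors in which the
first term is chosen.

If $U\ne\emptyset$, group the faces $G$ according to the face
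$G_U=\sum_{i\in U}\sigma_i$ of $P_U$. The relatively open normal cones of the
faces in one group partition that of $G_U$. By additivity of the Euler
characteristic, their signs $(-1)^{d-1-\dim G}$ add up to
$(-1)^{d-1-\dim G_U}$. If $U=\emptyset$, the signs add up to
$\chi=(-1)^{d-1}\chi$. Therefore
\[
F_S=(-1)^{d-1}u^{-|S|}\sum_{U\subseteq S}(-1)^{|S|-|U|}(1+u)^{|U|}F_U^*,
\]
and this also holds for $S=\emptyset$.

Substitute $F_U^*=\sum_{V\subseteq U}M_V^*$ and sum over $U$ by the binomial
theorem. Since $(1+u)/u=1/t$, we get
\[
\sum_{V\subseteq S}M_V=(-1)^{d-1}\sum_{V\subseteq S}t^{-|V|}M_V^*
\]
for all $S$. Hence $M_V=(-1)^{d-1}t^{-|V|}M_V^*$ for all $V$, which is the
stated identity. If $|V|\ge d$, its left side has only nonnegative powers of
$t$ and its right side only negative ones.
\end{proof}

\subsection{Adding one summand}

Every face of a sum of two polytopes comes from a pair of faces. The following
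lemma shows that the resulting trivial bound remains true after multiplication
by $(1-t)^{d-1}$, in the degrees we need.

\begin{lemma}\label{lem:step}
Let $2\le|S|\le d-1$, $i\in S$ and $U=S\setminus\{i\}$. For
$j\le(d-1-|S|)/2$, the coefficient of $t^j$ in
$(1-t)^{d-1}(F_UF_i-F_S)$ is nonnegative.
\end{lemma}
\begin{proof}
Put $s=|S|$, $A=P_U$ and $B=P_i$. We pass from $A\times B$ to $A+B$ by $d$
projections along lines, and we count the faces lost at each step.

For a nonempty face $\alpha=\sum_{l\in U}\sigma_l$ of $A$, let $\hat\alpha$ be
the Cayley polytope of its decomposition. This is the convex hull of the sets
$\sigma_l\times\{e_l\}$, where the $e_l$ are unit vectors in new coordinates. Set
$[\alpha]=\wt{\hat\alpha}/u^{s-2}$. If $\alpha$ is proper, then $\hat\alpha$ is
the join of the $\sigma_l$, so $[\alpha]=\prod_l\wt{\sigma_l}$. For $\alpha=A$
we have $\dim\hat A=d+s-2$. Hence $[A]$ has no terms of degree below
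$(d+s-2)/2-(s-2)=(d-s+2)/2$. The same is true of $\wt B$.

Let $K_0=\{(x,-x):x\in\RR^d\}$. Choose a generic flag
$K_0\supset K_1\supset\cdots\supset K_d=0$ with $\dim K_e=d-e$. Let $R_e$ be
the image of $A\times B$ in $\RR^{2d}/K_e$. It is a $(d+e)$-polytope, with
$R_0\cong A+B$ and $R_d=A\times B$.

Let $\alpha$ and $\beta$ be nonempty faces of $A$ and $B$, with direction spaces
$\lin\alpha$ and $\lin\beta$. By general position, $\lin\alpha\times\lin\beta$
meets $K_0$ in dimension $\max\{0,\dim\alpha+\dim\beta-d\}$. As the flag is
generic, the image of $\alpha\times\beta$ in $R_e$ has dimension
\begin{equation}\label{eq:dim}
\min\{\dim\alpha+\dim\beta,\ d+e\}.
\end{equation}
So each nonempty proper face of $R_e$ is the isomorphic image of its preimage
$\alpha\times\beta$. Let $\Omega_e$ be the sum of $[\alpha]\wt\beta$ over these
faces. Then
\[
\Omega_0=F_S,\qquad \Omega_d=F_UF_i+[A]F_i+F_U\wt B.
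\]
The last two terms have no part in degrees $j\le(d-1-s)/2$. It thus suffices to
show that $(1-t)^{d-1}(\Omega_{e+1}-\Omega_e)$ has nonnegative coefficients for
$0\le e<d$.

By \eqref{eq:dim}, the projection $R_{e+1}\to R_e$ is injective on every proper
face. The upper faces of $R_{e+1}$ project to a subdivision of $R_e$, and so do
the lower faces. The faces sent into the boundary of $R_e$ correspond
bijectively to the proper faces of $R_e$, with the same $\alpha\times\beta$.
Every other proper face gives an interior cell of exactly one of the two
subdivisions. Hence $\Omega_{e+1}-\Omega_e=\Sigma^++\Sigma^-$, where
$\Sigma^\pm$ is the sum of $[\alpha]\wt\beta$ over the interior cells of the
upper or lower subdivision.

Now $R_{e+1}$ is the Minkowski sum of $s$ polytopes, namely the images of
$P_l\times\{0\}$ for $l\in U$ and of $\{0\}\times B$. The same holds for $R_e$.
We apply the Cayley trick \cite{HRS}. The upper faces of the Cayley polytope of
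the summands of $R_{e+1}$ subdivide the Cayley polytope of the summands of
$R_e$, which has dimension $d+e+s-1$. The interior cells of this subdivision
correspond bijectively to the interior cells of the upper subdivision of $R_e$.
The cell belonging to $\alpha\times\beta$ is the join $\hat\alpha*\beta$, because
$\alpha\times\beta$ is mapped injectively. Its weight is
$u^{s-1}[\alpha]\wt\beta$. By (G2$'$),
\[
(1-t)^{d+e+s-1}u^{s-1}\Sigma^+=t^{s-1}(1-t)^{d+e}\,\Sigma^+
\]
has nonnegative coefficients. Dividing by $t^{s-1}(1-t)^{e+1}$ preserves this
property. The argument for $\Sigma^-$ is the same.
\end{proof}

For nonempty $U\subseteq[m]$, define the \emph{deficit}
\[
\Delta_U=(1-t)^{d-1}\Bigl(\,\prod_{i\in U}F_i-F_U\Bigr).
\]
Note that $\Delta_U=0$ if $|U|=1$. By \eqref{eq:Fi} and
$F_\emptyset=1+(-1)^{d-1}$, we have
\begin{equation}\label{eq:deficit}
H_V=(1-t)^{d-1}\Bigl(\,\prod_{i\in V}a_i+(-1)^{|V|+d-1}\Bigr)
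-\sum_{\emptyset\ne U\subseteq V}(-1)^{|V|-|U|}\Delta_U .
\end{equation}

\begin{lemma}\label{lem:half}
If $2\le|V|\le d-1$, then $H_{V,j}\le b_j(V)$ for $0\le j\le d-1-|V|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:DS}, we may assume $j\le(d-1-|V|)/2$. In this proof,
inequalities between power series refer to the coefficients in this range.

Let $U\subseteq V$ with $|U|\ge2$, and let $i\in U$. By Lemma~\ref{lem:step},
\[
\Delta_U=F_i\,\Delta_{U\setminus\{i\}}
+(1-t)^{d-1}\bigl(F_{U\setminus\{i\}}F_i-F_U\bigr)
\ \ge\ F_i\,\Delta_{U\setminus\{i\}}.
\]
By induction, all $\Delta_U\ge0$. Since the constant term of $F_i$ is at least
$d+1$, it follows that $\Delta_U\ge(d+1)\Delta_{U\setminus\{i\}}$. Averaging
over $i\in U$ and using $|U|\le d+1$, we get
\[
\Delta_U\ge\sum_{i\in U}\Delta_{U\setminus\{i\}}.
\]
Let $D_r$ be the sum of the $\Delta_U$ over the $r$-subsets $U$ of $V$. The last
inequality gives $D_{|V|}\ge D_{|V|-1}\ge\cdots\ge D_1=0$. So the alternating
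sum $D_{|V|}-D_{|V|-1}+\cdots$ in \eqref{eq:deficit} is nonnegative. Comparison
with \eqref{eq:b} completes the proof.
\end{proof}

\subsection{Bounds for given f-vectors}\label{sec:proofs}

We can now prove the two theorems of the introduction.

\begin{quote}
\textbf{Theorem~\ref{thm:bound}}~
Let $P$ be the sum of $d$-polytopes $P_1,\dots,P_m$ in $\RR^d$. For
$0\le k\le d-1$,
\[
f_k(P)\le\sum_{i} f_k(P_i)-(m-1)\chi\,\delta_{k,0}
+\sum_{2\le|V|\le d-1}\ \sum_{j}\binom{d-1-j}{k-j}b_j(V).
\]
\end{quote}
\begin{proof}
The number of $k$-faces is lower semicontinuous in the Hausdorff metric
\cite[Section 5.3]{Grunbaum}. Small rotations of the summands therefore do not
decrease the left side, and they do not change the right side. So we may assume
general position.

For a $d$-polytope $Q$, write $f(Q)=\sum_{k<d}f_k(Q)u^k$. In this proof,
inequalities refer to coefficients of powers of $u$. We have
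\[
F_{[m]}-f(P)=\sum_G\Bigl(\,\prod_i\wt{\sigma_i}-u^{\dim G}\Bigr),
\]
and every term is nonnegative. Let $\sigma$ be a proper face of $P_i$ of
positive dimension. By general position, no edge of another summand is parallel
to $\sigma$. So a generic vector in the normal cone of $\sigma$ selects a vertex
of every other summand. This gives a face $G$ whose term is
$\wt\sigma-u^{\dim\sigma}$, and distinct pairs $(i,\sigma)$ give distinct faces.
Hence
\[
F_{[m]}-f(P)\ge\sum_i\bigl(F_i-f(P_i)\bigr).
\]
On the other hand, Lemma~\ref{lem:DS} gives
\[
F_{[m]}=\chi+\sum_i(F_i-\chi)+\sum_{2\le|V|\le d-1}\
\sum_{j=0}^{d-1-|V|}H_{V,j}\,u^j(1+u)^{d-1-j}.
\]
Subtract the previous inequality, apply Lemma~\ref{lem:half}, and take the
coefficient of $u^k$.
\end{proof}

\begin{quote}
\textbf{Theorem~\ref{thm:tight}}~
For any simplicial $d$-polytopes $Q_1,\dots,Q_m$, there are simplicial
$d$-polytopes $P_1,\dots,P_m$ with the same respective f-vectors whose sum
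attains the bound of Theorem~\ref{thm:bound} for all $k$ simultaneously.
\end{quote}
\begin{proof}
By Theorem~\ref{thm:exists}, there are well projected polytopes $P_i$ with the
given f-vectors. Place them as in Theorem~\ref{thm:place}. Their proper faces
are simplices, so $F_S=f(P_S)$ for all nonempty $S$. Also,
\[
\prod_{i\in U}F_i-F_U=\sum u^{\sum_{i\in U}\dim\sigma_i},
\]
where the sum runs over the tuples $(\sigma_i)_{i\in U}$ of nonempty proper
faces which are not the decomposition of a face of $P_U$. By
Theorem~\ref{thm:place}, every exponent exceeds $(d-1-|U|)/2$.

So for $U\subseteq V$, the deficit $\Delta_U$ has no terms of degree at most
$(d-1-|V|)/2$. By \eqref{eq:deficit} and Lemma~\ref{lem:DS},
$H_{V,j}=b_j(V)$ for all $j$. Every inequality in the preceding proof is
therefore an equality.
\end{proof}

\begin{note}\rm
Let $P_1,P_2$ be simplicial, with $n_i$ vertices and $e_i$ edges. For
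$V=\{1,2\}$ we find
\[
b_0=(n_1-1)(n_2-1)+(-1)^{d-1}
\]
and, if $d\ge5$,
\[
b_1=e_1(n_2-1)+e_2(n_1-1)-(d-1)b_0.
\]
The maximum of $f_{d-1}(P_1+P_2)-f_{d-1}(P_1)-f_{d-1}(P_2)$ is $b_0$, $2b_0$,
$2b_0+b_1$ and $2b_0+2b_1$ for $d=3$, $4$, $5$ and $6$ respectively. The
formula for $b_0$ does not need simpliciality. For $d=3$, inserting
$f_2\le2f_0-4$ or $f_0\le2f_2-4$ in Theorem~\ref{thm:bound} gives the facet
bounds of \cite{FW} and \cite{FHW}.
\end{note}

A facet of a sum is \emph{mixed} if all the faces in its decomposition have
positive dimension.

\begin{cor}\label{cor:mixed}
Let $2\le m\le d-1$. A sum of $m$ $d$-polytopes in general position has at most
$\sum_jb_j([m])$ mixed facets. For simplicial summands, this is tight for every
choice of f-vectors.
\end{cor}
\begin{proof}
The coefficient of $u^{d-1}$ in $F_U$ counts the facets of $P_U$, each with
multiplicity $\prod_ig(\sigma_i;1)\ge1$. By general position, the facets of
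$P_U$ whose summands of positive dimension are indexed by $V$ correspond
bijectively to the mixed facets of $P_V$. By M\"obius inversion, the
coefficient of $u^{d-1}$ in $M_{[m]}$ counts the mixed facets of $P_{[m]}$ with
these multiplicities. This coefficient is $\sum_jH_{[m],j}$. Now use
Lemma~\ref{lem:half} and the proof of Theorem~\ref{thm:tight}.
\end{proof}

\subsection{Bounds for given numbers of vertices or facets}

It remains to maximize the bound over f-vectors. Let $i\in V$, and put
$W=\prod_{l\in V\setminus\{i\}}a_l$. For $j\le(d-1-|V|)/2$, formula
\eqref{eq:b} shows that
\begin{equation}\label{eq:linear}
b_j(V)=\bigl(\text{coefficient of }t^{j+1}\text{ in }h(P_i;t)\,W\bigr)
+\bigl(\text{terms independent of }P_i\bigr).
\end{equation}
Here $j+1\le(d-1)/2$. Both $a_l$ and
$(1-t)a_l=\bigl(h(P_l;t)(1-t)^{2-d}-1+t\bigr)/t$ have nonnegative coefficients.
Hence so do $W$ and $(1-t)W$.

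\begin{cor}[\cite{AS}]\label{cor:vertices}
Among $d$-polytopes with $n_1,\dots,n_m$ vertices, the maximum number of
$k$-faces of the sum is the bound of Theorem~\ref{thm:bound} evaluated at the
cyclic polytopes with these numbers of vertices.
\end{cor}
\begin{proof}
By semicontinuity, we may perturb the vertices and assume that the summands are
simplicial. By McMullen's Upper Bound Theorem \cite{McMullen}, the cyclic
polytope maximizes all face numbers and all entries of the $h$-vector. By
\eqref{eq:linear}, replacing the summands one at a time by cyclic polytopes does
not decrease the bound. Theorem~\ref{thm:tight} shows that the result is
attained.
\end{proof}

When facets are counted instead, the extremal f-vectors lie at the opposite end
of the range.

\begin{cor}\label{cor:facets}
Let $c_1,\dots,c_m$ be positive integers. Among simplicial $d$-polytopes $P_i$
with at most $(d-1)c_i+2$ facets, the maximum number of $k$-faces of the sum is
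the bound of Theorem~\ref{thm:bound} evaluated at the $h$-vectors
$(1,c_i,\dots,c_i,1)$ of stacked polytopes.
\end{cor}
\begin{proof}
We show that replacing one summand $P_i$ by a stacked polytope with $h$-vector
$(1,c,\dots,c,1)$, where $c=c_i$, does not decrease the bound. By (G1), the
$h$-vector $(h_0,\dots,h_d)$ of $P_i$ is symmetric and nondecreasing up to the
middle. Its entries add up to the number of facets, so the mean of
$h_1,\dots,h_{d-1}$ is at most $c$.

For $r\le(d-1)/2$, the $2r$ smallest of these entries are $h_1,\dots,h_r$, each
taken twice. Hence $h_1+\cdots+h_r\le rc$. Write the product in
\eqref{eq:linear} as $\frac{h(P_i;t)}{1-t}\cdot(1-t)W$. The coefficients of the
first factor are the partial sums of the $h$-vector, and those of the second
are nonnegative. So no $b_j(V)$ decreases.

Next,
\[
f_k(P_i)=\frac12\sum_{r=0}^d
\left(\binom{r}{d-1-k}+\binom{d-r}{d-1-k}\right)h_r .
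\]
The coefficients are symmetric and convex in $r$, so they are nonincreasing up
to the middle. By Chebyshev's sum inequality, replacing $h_1,\dots,h_{d-1}$ by
their mean, and then by $c$, does not decrease this expression. Finally, the
resulting bound is attained by Theorem~\ref{thm:tight}.
\end{proof}

\end{document}
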